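# Third-Order Resolution Limits for the Noisy Non-Adaptive 20 Questions Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the minimal resolution of non-adaptive 20 questions search with measurement-dependent noise. The result covers every channel admitted by Zhou and Hero, every excess-resolution probability and every dimension. It shows that their second-order expansion needs a correction: the dispersion is the conditional variance of the information density, which is strictly smaller than the unconditional variance in their three examples. When the optimal query sizes are nondegenerate, the third-order term is $0$, $\frac14\log n$ or $\frac12\log n$, according to an explicit criterion. We evaluate it for the binary symmetric, binary erasure and Z-channels. As a complement, we find the optimal rate for randomized queries. There the strong converse fails, and for the three examples the second-order term has order $\sqrt{n\log n}$.

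## I. Introduction

In the noisy 20 questions problem [1], a player locates a target in $[0,1]^d$ by asking an oracle whether it lies in chosen sets, and sees the answers through a noisy channel. A procedure is non-adaptive if all sets are fixed beforehand. The noise is measurement-dependent [2] if the channel changes with the size of the set, as when a sensor collects more interference from a larger region.

Let $\delta^*(n,d,\varepsilon)$ be the finest resolution that $n$ non-adaptive queries achieve with worst-case failure probability $\varepsilon$. The main theorem of Zhou and Hero [3, Theorem 3] states that

$$-d\log\delta^*(n,d,\varepsilon)=nC+\sqrt{n\tilde V_\varepsilon}\,\Phi^{-1}(\varepsilon)+O(\log n),\tag{1}$$

with a remainder between $-\frac12\log n+O(1)$ and $\log n+O(1)$. Here $C$ and $\tilde V_\varepsilon$ are the mean and the unconditional variance of the information density at an optimal query size. We determine the left side of (1) up to $O(1)$.

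### A. Our Contributions

Firstly, Theorem 1 gives achievability and converse bounds on $-d\log(2\delta^*)$ that match up to a constant. It requires neither smoothness of the channel nor uniqueness of the optimal query size.

Secondly, Theorem 2 extracts the second- and third-order terms. The second-order term differs from that in (1). In particular, (1) fails for every $\varepsilon\ne\frac12$ on the measurement-dependent binary symmetric, binary erasure and Z-channels (Corollary 1).

Thirdly, Theorem 3 treats randomized queries and uniformly distributed targets. For the same three channels, even the first-order term of (1) changes under either of these formulations.

### B. Comparison to Previous Work

Kaspi, Shayevitz and Javidi [2] found the rate $C$ for a binary symmetric model with vanishing error. The expansion (1) is from [3], and later developments are surveyed in [4]. We know of no earlier determination of the logarithmic term for measurement-dependent noise.

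With measurement-independent noise, the problem is essentially channel coding under maximal error. There the logarithmic term is $\frac12\log n$ for nonsingular channels and $0$ for singular channels. See [5]–[8] and, for asymmetric singular channels, the recent result [9, Theorem 2.11]. Our Theorem 2 agrees with this for binary inputs. A coefficient $\frac14$ also occurs in [9], for a different reason, in zero-dispersion channels at $\varepsilon=\frac12$.

Several ideas come from coding with cost constraints:

- The conditional variance is the dispersion in [10], [11].
- Third-order terms of constant-composition codes were studied in [12], [13]. The latter uses multivariate anti-concentration and shows that the coefficient can fall below $\frac12$.
- Our ensemble is a variant of the auxiliary-cost ensembles in [14].
- Our converse is a meta-converse [5] with a non-product output measure, as in [7], [8], [15].
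- Under a codebook-averaged cost, the strong converse fails [6, Theorem 77] and a $\sqrt{n\log n}$ term appears [16]. Theorem 3 adapts this mechanism.

These results do not apply directly, because here the codebook determines the channel. Its column averages are the query sizes, and they may differ from column to column.

## II. Problem Formulation

### Notation

Logarithms are natural, $h$ is the binary entropy function, $\Phi$ is the standard Gaussian cdf, and $z=\Phi^{-1}(\varepsilon)$ for a fixed $\varepsilon\in(0,1)$. The letters $c$ and $K$ denote positive constants that depend only on the channel and $\varepsilon$. They may change between occurrences unless they carry a subscript.

### A. The Measurement-Dependent Channel

Let $\mathcal Y$ be finite, and let $W_q(y|x)$, $q\in[0,1]$, be channels from $\{0,1\}$ to $\mathcal Y$. Throughout we assume:

> **(A)** On $(0,1)$, the map $q\mapsto W_q$ is continuous and the positions of the zero entries of $W_q$ do not depend on $q$.

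This is implied by the continuity condition of [3]. Let $\mathcal Y_{\rm a}$ be the set of *ambiguous* outputs, those that both inputs can produce when $q\in(0,1)$.

For $p\in(0,1)$, put

$$Q_{p,q}=(1-p)W_q(\cdot|0)+pW_q(\cdot|1),\qquad \imath_{p,q}(x;y)=\log\frac{W_q(y|x)}{Q_{p,q}(y)}.$$

Let $D_x$ and $V_x$ be the mean and variance of $\imath_{p,q}(x;Y)$ for $Y\sim W_q(\cdot|x)$. Define

$$I(p,q)=(1-p)D_0+pD_1,\qquad V(p,q)=(1-p)V_0+pV_1,\qquad a(p,q)=D_1-D_0,$$

with $I=0$ for $p\in\{0,1\}$. Then $a=\partial I/\partial p$. When $p=q$ we write a single argument. The unconditional variance used in (1) equals

$$V(q)+q(1-q)a(q)^2.\tag{2}$$

Let $C=\max_q I(q)$, and let $\mathcal P_{\rm ca}$ be the set of maximizers. We assume $C>0$ and $\mathcal Y_{\rm a}\ne\emptyset$. Otherwise the responses are useless or noiseless. In the noiseless case, counting answer vectors gives $\lfloor2^{n/d}\rfloor\le 1/(2\delta^*)\le(2^n/(1-\varepsilon))^{1/d}$.

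### B. Non-Adaptive Query Procedures

A procedure consists of measurable sets $\mathcal A_1,\dots,\mathcal A_n\subseteq[0,1]^d$ and a decoder $g:\mathcal Y^n\to[0,1]^d$. Query $i$ has size $q_i=|\mathcal A_i|$. A target $\mathbf s$ produces the *word* $x(\mathbf s)$ with $x_i(\mathbf s)=\mathbb 1\{\mathbf s\in\mathcal A_i\}$. The responses $Y=(Y_1,\dots,Y_n)$ have law $W(y|x)=\prod_iW_{q_i}(y_i|x_i)$.

As in [3], $\delta^*(n,d,\varepsilon)$ is the infimum of those $\delta$ for which some procedure has $\Pr\{\|g(Y)-\mathbf S\|_\infty>\delta\}\le\varepsilon$ under every density of $\mathbf S$. Equivalently,

$$W(\mathcal D_{\mathbf s}\,|\,x(\mathbf s))\ge1-\varepsilon\ \text{ for almost every }\mathbf s,\qquad \mathcal D_{\mathbf s}=\{y:\|g(y)-\mathbf s\|_\infty\le\delta\}.\tag{3}$$

## III. Main Results for Non-Adaptive Query Procedures

### A. Bounds That Match up to a Constant

Let $\mathcal Q=\{q:I(q)\ge C/2\}$, a compact subset of $(0,1)$. For $y\in\mathcal Y_{\rm a}$ and $\lambda\in\mathbb R$, put

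$$L_q(y)=\log\frac{W_q(y|1)}{W_q(y|0)},\qquad \rho_\lambda(q)=\sum_{y\in\mathcal Y_{\rm a}}\big(L_q(y)-\lambda a(q)\big)^2 .$$

For $\mathbf q\in\mathcal Q^n$, define

$$R(\mathbf q)=\min_{\lambda\in\mathbb R}\Big\{1+\lambda^2+\sum_i\rho_\lambda(q_i)\Big\},$$

$$G(\mathbf q)=\sum_iI(q_i)+z\sqrt{\sum_iV(q_i)}+\frac12\log R(\mathbf q),\qquad \Lambda_n=\max_{\mathbf q\in\mathcal Q^n}G(\mathbf q).$$

**Theorem 1.** *There are constants $K$ and $n_0$, depending only on the channel and $\varepsilon$, such that for all $n\ge n_0$ and all $d\ge1$,*

$$\big\lfloor e^{(\Lambda_n-K)/d}\big\rfloor\le\frac1{2\delta^*(n,d,\varepsilon)}\le e^{(\Lambda_n+K)/d}.$$

*In particular, $-d\log\delta^*(n,d,\varepsilon)=\Lambda_n+O(1)$ for fixed $d$.*

The two bounds are proved in Appendices B and C. Two remarks are in order.

Firstly, the maximum changes by only $O(1)$ if $\mathbf q$ is restricted to at most six distinct values.

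Secondly, $R$ has a simple interpretation. The conditional mean of the information density depends on the word through $\sum_ia(q_i)(x_i-q_i)$. This sum averages to zero over the cube, so a worst-case design should keep it bounded. The component of the log-likelihood ratio along $a$ then no longer distinguishes words, and $R$ measures what remains.

### B. Third-Order Asymptotic Approximation

Let $\mathcal P_\varepsilon$ be the set of $q\in\mathcal P_{\rm ca}$ that maximize $zV(q)$, and let $V_\varepsilon=V(q)$ for $q\in\mathcal P_\varepsilon$. For $\varepsilon=\frac12$ we have $\mathcal P_\varepsilon=\mathcal P_{\rm ca}$, and the choice of $V_\varepsilon$ is immaterial.

Call a set $\mathcal S$ of query sizes *singular* if a single $\lambda$ satisfies

$$L_q(y)=\lambda a(q)\qquad\text{for all }q\in\mathcal S,\ y\in\mathcal Y_{\rm a}.$$

Call the channel *regular* if $\mathcal P_{\rm ca}$ is finite and, near each of its points, $W_q$ is twice continuously differentiable with $I''<0$.

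**Theorem 2.** *Fix $d$. For every channel satisfying (A),*

$$-d\log\delta^*(n,d,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).\tag{4}$$

*If the channel is regular, the remainder in (4) is $\kappa\log n+O(1)$, where*

$$\kappa=\begin{cases}0,&\mathcal P_{\rm ca}\text{ is singular},\\[2pt] \frac14,&\mathcal P_\varepsilon\text{ is singular and }\mathcal P_{\rm ca}\text{ is not},\\[2pt] \frac12,&\mathcal P_\varepsilon\text{ is not singular.}\end{cases}$$

*All three values occur.*

The proof is in Appendix D, with the examples in Appendix E. We add three remarks.

Firstly, by (2), the dispersions in (1) and (4) differ when $a\ne0$ on $\mathcal P_{\rm ca}$. For measurement-independent noise, optimality forces $a=0$, so the distinction disappears. The converse in [3] applies the Berry–Esseen theorem as if the answers were independent under a uniform target, but the query sizes fix only their marginals. The achievability proof there passes from an ensemble average to a single codebook for all priors, which is not valid for $\varepsilon>\frac12$.

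Secondly, the coefficient $\frac14$ arises from using two kinds of queries. Spending $m$ queries on a size with worse dispersion costs order $m/\sqrt n$ and gains $\frac12\log m$. The best $m$ has order $\sqrt n$.

Thirdly, without regularity the remainder need not be logarithmic. Suppose $q^*\in\mathcal P_\varepsilon$, $C-I(q)=O((q-q^*)^4)$ and $zV'(q^*)\ne0$. Then sizes $q^*\pm cn^{-1/6}$ gain order $n^{1/3}$. Theorem 1 covers such channels as well.

### C. Cases of the Measurement-Dependent BSC, BEC and Z-Channel

Fix $\nu\in(0,1]$. A query of size $q$ has its answer flipped with probability $\nu q$ in the binary symmetric channel (BSC), and erased with probability $\nu q$ in the binary erasure channel (BEC). In the Z-channel, only the answer $1$ is flipped, with probability $\nu q$.

**Corollary 1.** *For each of these channels and any $q^*\in\mathcal P_{\rm ca}$, we have $a(q^*)\ne0$ and*

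$$-d\log\delta^*(n,d,\varepsilon)=nC+\sqrt{nV(q^*)}\,\Phi^{-1}(\varepsilon)+\kappa\log n+O(1),$$

*with $\kappa=\frac12$ for the BSC and $\kappa=0$ for the BEC and the Z-channel.*

The proof is in Appendix E. The true resolution is finer than (1) by a factor $e^{\Theta(\sqrt n)}$ for $\varepsilon<\frac12$, and coarser by such a factor for $\varepsilon>\frac12$. For the BEC with $\nu=1$, the dispersion is about $0.110$, whereas (1) uses about $0.187$. Note also that the measurement-independent Z-channel has $\kappa=\frac12$, so measurement dependence removes its logarithmic term.

### D. Randomized Queries and Uniform Targets

Let $\delta^*_{\rm r}$ be the limit when the queries and decoder may depend on a random seed that is independent of the target. Let $\delta^*_{\rm u}$ be the limit for deterministic procedures when only the uniform density is considered. Put

$$\mathcal F=\{(p,q)\in[0,1]^2:(1-\varepsilon)p\le q\le(1-\varepsilon)p+\varepsilon\},\qquad C_\varepsilon=\max_{\mathcal F}I(p,q).$$

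**Theorem 3.** *Fix $d$, and let $\delta$ be either $\delta^*_{\rm r}$ or $\delta^*_{\rm u}$. Then $-d\log\delta=nC_\varepsilon+O(\sqrt{n\log n})$. If the maximizer $(p^*,q^*)$ is unique and $a(p^*,q^*)\ne0$, then*

$$-d\log\delta=nC_\varepsilon-(1+o(1))\sqrt{V(p^*,q^*)\,n\log n}.$$

The proof is in Appendix F. The point $(q,q)$ is interior to $\mathcal F$ for $q\in(0,1)$. Hence $C_\varepsilon>C$, and the strong converse fails, whenever $a(q)\ne0$ for some $q\in\mathcal P_{\rm ca}$.

For the three channels above with $\nu<1$, the second statement applies. Moreover, $C_\varepsilon$ is the capacity $C$ with $\nu$ replaced by $(1-\varepsilon)\nu$ (Appendix E).

## IV. Conclusion

We have determined the minimal resolution of non-adaptive search within a constant factor, for all channels satisfying (A). We have not determined that constant. Doing so includes finding the constant term in the normal approximation for ordinary channel coding. For randomized queries, the second-order coefficient remains open when the maximizer is not unique or has $a=0$.

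## Appendix

### A. Preliminaries

On $\mathcal Q$, we have $q\in[c,1-c]$, and all nonzero entries of $W_q$ are at least $c$. Hence $a$, $L_q$ and the finite values of $\imath_q$ are bounded. Also,

$$\|W_q(\cdot|1)-W_q(\cdot|0)\|_1\ge c,\qquad h(q)-I(q)\ge c,\qquad V(q)\ge c.\tag{5}$$

By compactness it suffices to check that these quantities are positive. The first is positive because $I(q)>0$, and the second because $\mathcal Y_{\rm a}\ne\emptyset$.

For the third, suppose $V(q)=0$, so that $\imath_q(x;\cdot)$ is constant on the support of each row. An output produced only by $x$ has larger information density than an ambiguous output, so no such output exists. Both rows are then proportional to $Q_q$ on a common support, which gives $I(q)=0$, a contradiction. The same argument shows $V(p,q)>0$ whenever $I(p,q)>0$.

We abbreviate $W_{q_i},Q_{q_i},\imath_{q_i},L_{q_i},a(q_i)$ to $W_i,Q_i,\imath_i,L_i,a_i$, and put $v_i=V_1(q_i)-V_0(q_i)$. Let sums run over a set of indices with $q_i\in\mathcal Q$. Given the word $x$, the sum $\sum\imath_i(x_i;Y_i)$ has mean $\bar I+A(x)$ and variance $\bar V+U(x)$, where

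$$\bar I=\sum I(q_i),\quad \bar V=\sum V(q_i),\quad A(x)=\sum a_i(x_i-q_i),\quad U(x)=\sum v_i(x_i-q_i).\tag{6}$$

We use two classical inequalities.

*Berry–Esseen* [17, Section XVI.5]. Let $S$ be a sum of independent variables, with variance $s^2>0$ and with third absolute central moments summing to $T$. Then the cdf of $(S-\mathbb ES)/s$ differs from $\Phi$ by at most $6T/s^3$. For bounded summands the error is at most $K/s$, and therefore

$$\sup_u\Pr\{u\le S\le u+l\}\le K(1+l)/s.\tag{7}$$

*Esseen's concentration inequality* [18, Lemma 7.17]. For a random vector $Z\in\mathbb R^2$ and $b,t_0>0$,

$$\sup_u\Pr\{\|Z-u\|_\infty\le b\}\le K(b,t_0)\int_{[-t_0,t_0]^2}\big|\mathbb Ee^{\mathrm i\langle t,Z\rangle}\big|\,dt.\tag{8}$$

**Lemma 1.** *Let $Y_1,\dots,Y_n$ be independent, and let $S=\sum_if_i(Y_i)$ have variance $s^2$, where $|f_i|\le K_0$. Let each of $N_1,\dots,N_4$ be a sum of centered functions of individual $Y_i$, with variance at most $\omega^2$, where $\omega\ge1$. Then, with constants depending only on $K_0$ and $\varepsilon$,*

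$$\Pr\Big\{S+\sum_l|N_l|\le\mathbb ES+zs+K\omega\Big\}\ge\varepsilon+\frac c{\sqrt n}.$$

*Proof.* Let $\tau\ge2K_0$ be a constant chosen below. If $s<\tau\omega$, then $\mathbb E[|S-\mathbb ES|+\sum|N_l|]\le(\tau+4)\omega$. Markov's inequality then gives probability at least $(1+\varepsilon)/2$ for large $K$.

Suppose $s\ge\tau\omega$. Each summand has variance at most $s^2/4$, so the indices split into two groups that each carry variance at least $s^2/4$. Let $N^{(j)}$ be the sum over $l$ of the absolute value of the part of $N_l$ in group $j$. Then $\mathbb EN^{(j)}\le4\omega$ and $\sum|N_l|\le2\max_jN^{(j)}$.

Put $t=\mathbb ES+zs+\tau\omega$. Conditioning on group $j$ and applying (7) to the other group gives

$$\Pr\Big\{S\le t<S+\sum|N_l|\Big\}\le\sum_{j=1}^2\Pr\{t-2N^{(j)}<S\le t\}\le K\omega/s.$$

By Berry–Esseen, $\Pr\{S\le t\}\ge\varepsilon+(c\tau\omega-K)/s$. These constants do not depend on $\tau$. For large $\tau$, the required probability is therefore at least $\varepsilon+1/s\ge\varepsilon+1/(K_0\sqrt n)$. ∎

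### B. Achievability Proof of Theorem 1

**1) Reduction to six sizes.** The value $G(\mathbf q)$ depends only on the sums over $i$ of five bounded functions: $I$, $V$, $a^2$, $a\sum_yL_q(y)$ and $\sum_yL_q(y)^2$. By Carathéodory's theorem, the sums for a maximizer are reproduced by at most six sizes with real multiplicities totalling $n$.

Rounding the multiplicities changes each sum by $O(1)$. It changes $\sum_i\rho_\lambda(q_i)$ by at most $K(1+\lambda^2)$, and hence $R$ by a bounded factor. We may therefore fix $\mathbf q$ with $G(\mathbf q)\ge\Lambda_n-K$ that consists of at most six blocks. Block $k$ has length $n_k\ge1$, size $q_{(k)}$ and $a_{(k)}=a(q_{(k)})$.

Use (6) with all $n$ indices. Write

$$R=R(\mathbf q),\qquad \sigma^2=1+\sum_ia_i^2,\qquad \imath(x;y)=\sum_i\imath_i(x_i;y_i),\qquad P=\prod_i\mathrm{Bern}(q_i).$$

**2) The ensemble.** Number the blocks so that $n_1a_{(1)}^2$ is largest. Choose $b>0$ with $\mathcal Q\subset[6b,1-6b]$. Take independent uniform variables $u_0$ on $[-b\sqrt{n_1}/\sigma,\,b\sqrt{n_1}/\sigma]$ and $u_k$ on $[-b\sqrt{n_k},\,b\sqrt{n_k}]$ for $k\ge2$. Put

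$$u_1=u_0-\sum_{k\ge2}a_{(k)}u_k/a_{(1)},$$

omitting the sum if $a_{(1)}=0$. For $k\ge1$ we have $\mathbb Eu_k=0$ and $|u_k|\le6b\sqrt{n_k}$. Moreover, $|\sum_{k\ge1}a_{(k)}u_k|\le b$, and $(u_k)_{k\ge1}$ has density at most $K\sigma\prod_kn_k^{-1/2}$.

Round $n_kq_{(k)}+u_k\in[0,n_k]$ randomly and without bias to an adjacent integer $w_k$. Let $X$ be uniform among the words with block weights $(w_k)$. Then $\mathbb EX_i=q_i$.

Each weight vector has probability at most $K\sigma\prod n_k^{-1/2}$. By Stirling's formula, each one that can occur has probability at least $c\prod n_k^{-1/2}$ under $P$. Hence $\Pr\{X=x\}\le K\sigma P(x)$.

A *label* is a pair $(X,J)$, with $J$ independent and uniform on $\{1,\dots,n\}$. It has two words, $X^0$ and $X^1$, obtained by setting coordinate $J$ to $0$ and to $1$. Let $\mathcal T$ be the set of all words that can arise in this way. Changing one coordinate changes $P(x)$ by a bounded factor, so

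$$\Pr\{X^0=x\},\ \Pr\{X^1=x\}\le K\sigma P(x)\,\mathbb 1\{x\in\mathcal T\}.\tag{9}$$

For $x\in\mathcal T$,

$$|A(x)|\le K,\qquad|U(x)|\le K\sqrt n,\qquad P(x)\le e^{-\sum_ih(q_i)+K\sqrt n}.\tag{10}$$

Put $\gamma=\bar I+z\sqrt{\bar V}-K_1$. By (10) and Berry–Esseen, we can fix $K_1$ so that, for large $n$,

$$\Pr\{\imath(x;Y)\le\gamma\mid x\}\le\varepsilon-2/\sqrt n\qquad(x\in\mathcal T).\tag{11}$$

**3) Pairwise confusion.** Let $\pi(x,\bar x)=\Pr\{\imath(\bar x;Y)\ge\imath(x;Y)>\gamma\mid x\}$. We claim that if $x\in\mathcal T$ and $\bar X$ is either word of a random label, then

$$\mathbb E\,\pi(x,\bar X)\le Ke^{-\gamma}/\sqrt{nR}.\tag{12}$$

Fix a possible output $y$, and let $X'$ have the posterior law $P(x')e^{\imath(x';y)}$. By (9) and (10),

$$\Pr\{\imath(\bar X;y)\ge u\}\le K\sigma\sum_{l\ge0}e^{-u-l}\Pr\{\imath(X';y)-u\in[l,l+1),\ |A(X')|\le K\}.$$

Up to a constant vector,

$$\big(A(X'),\imath(X';y)\big)=\sum_{i:\,y_i\in\mathcal Y_{\rm a}}X_i'\,\big(a_i,L_i(y_i)\big).$$

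These $X_i'$ are independent Bernoulli variables with parameters in $[c,1-c]$. Their characteristic functions have modulus at most $e^{-c\theta^2}$ for $|\theta|\le1$.

Choose $\mathcal B=[-t_0,t_0]^2$ so small that $|t_1a_i+t_2L_i(\cdot)|\le1$ on $\mathcal B$. Put $f_{i,t}(y_i)=\exp\{-c(t_1a_i+t_2L_i(y_i))^2\}$ for ambiguous $y_i$, and $f_{i,t}(y_i)=1$ otherwise. Then (8) gives

$$\Pr\{\imath(\bar X;y)\ge u\}\le K\sigma e^{-u}\int_{\mathcal B}\prod_if_{i,t}(y_i)\,dt.$$

Set $u=\imath(x;y)$, multiply by $\mathbb 1\{\imath(x;y)>\gamma\}$, and average over $y\sim W(\cdot|x)$. For fixed $t$, tilting $W(\cdot|x)$ by $\prod_if_{i,t}$ gives a product measure. Each of its coordinate probabilities is within a bounded factor of the original one. So $\imath(x;Y)$ still has variance at least $cn$, and (7), summed over unit intervals, yields

$$\mathbb E\,\pi(x,\bar X)\le\frac{K\sigma e^{-\gamma}}{\sqrt n}\int_{\mathcal B}\prod_i\mathbb E[f_{i,t}(Y_i)\mid x_i]\,dt.$$

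Every ambiguous output has probability at least $c$ under both inputs. The integrand is thus at most $e^{-c\,t^{\mathsf T}\Sigma t}$, where

$$\Sigma=\sum_i\sum_{y\in\mathcal Y_{\rm a}}(a_i,L_i(y))^{\mathsf T}(a_i,L_i(y)).$$

Since $\mathcal B$ is bounded, the integral is at most $K\det(\mathrm{Id}+\Sigma)^{-1/2}$. The Schur complement formula gives $\det(\mathrm{Id}+\Sigma)=(1+\Sigma_{11})R\ge\sigma^2R$. This proves (12).

**4) Expurgation.** Put $M=\lfloor e^{(\Lambda_n-K_2)/d}\rfloor$ and $N=M^d$. The case $M\le1$ is trivial. If $M\ge2$, then $M^2\ge M+1$, so $N\ge e^{cn}$ uniformly in $d$.

Draw $N'=N+\lceil N/n^2\rceil$ independent labels. Call a label *bad* if one of its words $x$ has $\sum\pi(x,\bar x)>2/\sqrt n$, where the sum is over the words of all other labels. By (12), we can fix $K_2$ so that this sum has conditional mean at most $1/\sqrt n$.

Condition on the label. By (9) and (10), the probability that another label has a word within Hamming distance $\xi n$ of $x$ is at most

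$$\exp\Big\{\bar I-\sum_ih(q_i)+nh(\xi)+K\sqrt n\Big\}.$$

By (5), this is at most $e^{-cn}$ for a small fixed $\xi$. Every more distant word satisfies

$$\pi(x,\bar x)\le\sum_y\sqrt{W(y|x)W(y|\bar x)}\le e^{-cn},$$

again by (5). The contributions of distant words from different labels are independent, so their sum has variance at most $2e^{-cn}/\sqrt n$. By Chebyshev's inequality, a label is bad with probability at most $e^{-cn}$.

Markov's and Hoeffding's inequalities now give a realization with the following properties:

- at most $N/n^2$ labels are bad;
- for every $i$, the fraction of labels with $J=i$ is within $n^{-2}$ of $1/n$;
- for every $i$, the fraction with $J\ne i$ and $X_i=1$ is within $n^{-2}$ of $q_i(1-1/n)$.

Keep $N$ labels that are not bad. The two fractions become $\alpha_i=1/n+O(n^{-2})$ and $\beta_i=q_i(1-1/n)+O(n^{-2})$.

**5) Exact query sizes.** Put $t_i=(q_i-\beta_i)/\alpha_i$. Then $t_i=q_i+O(1/n)\in(0,1)$.

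Assign the labels to the $N$ subcubes of side $1/M$. In the subcube with label $(X,J)$, give the word $X^1$ to a part of relative volume $t_J$, and $X^0$ to the rest. Let $\mathcal A_i$ consist of the points whose word has $i$-th coordinate $1$. Then $|\mathcal A_i|=\beta_i+\alpha_it_i=q_i$ exactly, so the channel is the one analyzed above.

The decoder finds a retained word of maximal likelihood and outputs the center of its subcube. By (11), and because no retained label is bad, every target has error probability at most $\varepsilon$ at resolution $1/(2M)$. ∎

### C. Converse Proof of Theorem 1

Fix a procedure satisfying (3). For every measure $\tilde Q$ on $\mathcal Y^n$ and every $t$,

$$\int\tilde Q(\mathcal D_{\mathbf s})\,d\mathbf s\le(2\delta)^d\,\tilde Q(\mathcal Y^n),\tag{13}$$

$$\tilde Q(\mathcal D_{\mathbf s})\ge e^{-t}\Big(\Pr\Big\{\log\frac{W(Y|x)}{\tilde Q(Y)}\le t\,\Big|\,x\Big\}-\varepsilon\Big),\qquad x=x(\mathbf s).\tag{14}$$

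The first holds because each $y$ lies in $\mathcal D_{\mathbf s}$ for a set of $\mathbf s$ of volume at most $(2\delta)^d$. The second holds for almost every $\mathbf s$, by (3). The only information about the words that we will use is $\int x_i(\mathbf s)\,d\mathbf s=q_i$.

**1) Poor queries.** Let $m$ be the number of indices with $q_i\notin\mathcal Q$. For these indices, replace $Q_i$ by its mixture with the uniform distribution, giving weight $e^{-C/4}$ to $Q_i$. Then $\log(W_i(Y_i|x_i)/Q_i(Y_i))$ has bounded second and third absolute moments.

Let $S'$ be the sum of these $m$ terms, and let $B(x)=\mathbb E[S'|x]$. Then

$$0\le B(x)\le K_3m,\qquad \bar B:=\int B(x(\mathbf s))\,d\mathbf s\le\tfrac34Cm.$$

Put $Q=\prod_iQ_i$. From now on, sums over $i$, including those in (6), run over the indices with $q_i\in\mathcal Q$.

Suppose $m>n/2$, and take $\tilde Q=Q$. Chebyshev's inequality in (14), followed by Jensen's inequality in (13), gives $-d\log(2\delta)\le nC-Cm/4+K\sqrt n$. This is below $\Lambda_n$ for large $n$. We may therefore assume $m\le n/2$, so that $\bar V\ge cn$.

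**2) Decomposition of the information density.** Let $\lambda$ minimize $1+\lambda^2+\sum\rho_\lambda(q_i)$, and call the minimum $r^2$. Put $e_i(y)=L_i(y)-\lambda a_i$ for ambiguous $y$, and $e_i(y)=0$ otherwise. Then $\sum\|e_i\|_\infty^2\le r^2$. There is a function $\phi_i$ such that

$$\imath_i(x;y)=\phi_i(y)+(x-q_i)\big(\lambda a_i+e_i(y)\big)\qquad\text{whenever }W_i(y|x)>0.$$

Indeed, for ambiguous $y$ both sides increase by $L_i(y)$ when $x$ goes from $0$ to $1$. For any other $y$ there is only one equation. Summing gives

$$S:=\sum\imath_i(x_i;Y_i)=\phi(Y)+\lambda A(x)+T,\tag{15}$$

where $\phi(Y)=\sum\phi_i(Y_i)$ and $T=\sum(x_i-q_i)e_i(Y_i)$. Given $x$, we have $\operatorname{Var}T\le r^2$. Also $\mathbb ET=\mu_0+\sum\mu_i(x_i-q_i)$, where the constants $\mu_0,\mu_i$ do not depend on $x$ and $|\mu_i|\le\|e_i\|_\infty$.

By (5), there are uniformly bounded functions $\psi_i$ with $\mathbb E[\psi_i(Y_i)|x_i]=x_i-q_i$. For example, take

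$$\psi_i(y)=\frac{\mathbb 1\{y=y_i^*\}-Q_i(y_i^*)}{W_i(y_i^*|1)-W_i(y_i^*|0)},$$

with $y_i^*$ maximizing the modulus of the denominator. Define

$$H_1(y)=\frac1r\sum\mu_i\psi_i(y_i),\qquad H_2(y)=\frac{2|z|}{\sqrt{\bar V}}\sum v_i\psi_i(y_i).$$

In both sums the squares of the coefficients add up to at most $K$.

**3) The output measure.** Put $F=\bar I+z\sqrt{\bar V}$ and $\eta=\min\{\frac14,\frac C{16K_3}\}$. Define

$$\tilde Q(y)=Q(y)\exp\Big\{|H_1(y)|+|H_2(y)|-\frac\eta r\big|\phi(y)+\mu_0-F\big|\Big\}.$$

We claim that

$$\tilde Q(\mathcal Y^n)\le Kr/\sqrt n.\tag{16}$$

Bound $e^{|H_1|+|H_2|}$ by the sum of the four terms $e^{\pm H_1\pm H_2}$. Each $\psi_i$ is centered under $Q_i$, so each term has $Q$-expectation at most $K$ by Hoeffding's lemma. Tilting $Q$ by such a term gives a product measure. For $q_i\in\mathcal Q$, its $i$-th factor gives mass at least $c$ to every point in the support of $Q_i$.

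It suffices to show that, under each tilted measure, $\phi(Y)$ falls in any interval of length $r$ with probability at most $Kr/\sqrt n$. Summing the exponential weight over such intervals then gives (16).

By (5), there is $c_0>0$ with the following property. For each $i$, some $x$ and some $y,y'$ in the support of $W_i(\cdot|x)$ satisfy $|\imath_i(x;y)-\imath_i(x;y')|\ge c_0$.

If $r^2>c_0^2n/64$, the interval bound is trivial. Otherwise, at least $n/4$ indices have $\|e_i\|_\infty\le c_0/4$. For these indices $|\phi_i(y)-\phi_i(y')|\ge c_0/2$. Moreover $\phi_i$ is bounded, because $\mathcal Y_{\rm a}\ne\emptyset$ gives $|\lambda a_i|\le K+\|e_i\|_\infty$. Condition on the other coordinates and apply (7). This proves (16).

**4) A bound for every word.** Fix $x$, and take expectations under $W(\cdot|x)$. Write $A=A(x)$, $B=B(x)$ and $s^2=\bar V+U(x)$. Put

$$Z=S-\mathbb ES-zs,\qquad\Delta=z\big(s-\sqrt{\bar V}\big).$$

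Then $S=F+A+\Delta+Z$, and $|\Delta|\le|zU(x)|/\sqrt{\bar V}=\frac12|\mathbb EH_2|$. By (15),

$$\phi(Y)+\mu_0-F=Z+\Delta+(1-\lambda)A-r\,\mathbb EH_1-(T-\mathbb ET).$$

Since $r\ge\max\{1,|\lambda|\}$, it follows that

$$\frac1r\big|\phi(Y)+\mu_0-F\big|\le|Z|+|\Delta|+2|A|+|\mathbb EH_1|+\frac1r|T-\mathbb ET|.$$

Insert this into

$$\log\frac{W(Y|x)}{\tilde Q(Y)}=S+S'-|H_1|-|H_2|+\frac\eta r\big|\phi+\mu_0-F\big|,$$

and use $-|H_j|\le-|\mathbb EH_j|+|H_j-\mathbb EH_j|$. The resulting terms $-|\mathbb EH_1|$ and $-|\mathbb EH_2|$ absorb $\eta|\mathbb EH_1|$ and $(1+\eta)|\Delta|$. We obtain

$$\log\frac{W(Y|x)}{\tilde Q(Y)}\le F+A+2\eta|A|+B+Z+\eta|Z|+N,$$

where

$$N=|S'-B|+|H_1-\mathbb EH_1|+|H_2-\mathbb EH_2|+|T-\mathbb ET|/r.$$

Each of the four centered sums in $N$ has variance at most $K(1+m)$. By Lemma 1, the event $\{Z+2N\le\tau\}$, with $\tau=K\sqrt{1+m}$, has probability at least $\varepsilon+c/\sqrt n$. On this event $Z+\eta|Z|+N\le2\tau$, as one checks separately for $Z\ge0$ and $Z<0$. Hence (14) gives

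$$\tilde Q(\mathcal D_{\mathbf s})\ge\frac c{\sqrt n}\exp\{-F-A-2\eta|A|-B-2\tau\}.\tag{17}$$

**5) Averaging over the target.** Put $\Theta=A+B-\bar B$. Then $\int\Theta\,d\mathbf s=0$ and $|A|\le|\Theta|+K_3m$. By the choice of $\eta$,

$$A+2\eta|A|+B\le\Theta+\tfrac12|\Theta|+\tfrac78Cm.$$

The inequality $e^{-t-|t|/2}\ge(1-t)/5$ holds for all real $t$. Thus $\int e^{-\Theta-|\Theta|/2}\,d\mathbf s\ge\frac15$. Combining this with (13), (16) and (17) gives

$$-d\log(2\delta)\le F+\log r+\tfrac78Cm+K\sqrt{1+m}.$$

Finally, replace each poor size by a point of $\mathcal P_{\rm ca}$. The resulting $\mathbf q'\in\mathcal Q^n$ has $G(\mathbf q')\ge F+\log r+Cm-K\sqrt m$. Therefore

$$-d\log(2\delta)\le\Lambda_n-Cm/8+K\sqrt{1+m}\le\Lambda_n+K.\qquad∎$$

### D. Proof of Theorem 2

Write $E_n=nC+z\sqrt{nV_\varepsilon}$. A constant sequence from $\mathcal P_\varepsilon$ gives $\Lambda_n\ge E_n$. We always have $R\le Kn$.

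For every $\eta>0$, compactness gives $K_\eta$ such that $z(V(q)-V_\varepsilon)\le\eta+K_\eta(C-I(q))$ on $\mathcal Q$. With $\Gamma=\sum_i(C-I(q_i))$, this yields

$$G(\mathbf q)\le E_n-\Gamma+K(\eta n+K_\eta\Gamma)/\sqrt n+K\log n.$$

For large $n$, the terms in $\Gamma$ have a nonpositive sum. Letting $\eta\to0$ proves (4).

Now let the channel be regular. Let $q_i^\circ$ be a point of $\mathcal P_{\rm ca}$ nearest to $q_i$. Put $\theta^2=\sum_i(q_i-q_i^\circ)^2$, and let $m$ count the indices with $q_i^\circ\notin\mathcal P_\varepsilon$.

Regularity gives $C-I(q_i)\ge c(q_i-q_i^\circ)^2$. It also shows that $V$, $a$ and $L$ change by at most $K|q_i-q_i^\circ|$ between the two points. By Cauchy–Schwarz,

$$G(\mathbf q)\le E_n-c\theta^2+K\theta-cm/\sqrt n+\tfrac12\log R(\mathbf q).$$

There are three cases.

- In general $R\le Kn$, so $G\le E_n+\frac12\log n+K$.
- If $\mathcal P_\varepsilon$ is singular, its $\lambda$ gives $R\le K(1+\theta^2+m)\le K\sqrt n\,(1+\theta^2)(1+m/\sqrt n)$. So $G\le E_n+\frac14\log n+K$.
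- If $\mathcal P_{\rm ca}$ is singular, then $R\le K(1+\theta^2)$. So $G\le E_n+K$.

For the lower bounds, a finite nonsingular set $\mathcal S$ has $\inf_\lambda\sum_{q\in\mathcal S}\rho_\lambda(q)>0$, because a nonnegative polynomial of degree at most two attains its infimum.

If $\mathcal P_\varepsilon$ is not singular, spread the queries evenly over it. This gives $R\ge cn$ and $G\ge E_n+\frac12\log n-K$.

If $\mathcal P_{\rm ca}$ is not singular, use each of its points $\lfloor\sqrt n\rfloor$ times, and fill the remaining positions from $\mathcal P_\varepsilon$. This gives $R\ge c\sqrt n$ and $G\ge E_n+\frac14\log n-K$. Theorem 1 completes the proof. ∎

### E. Proof of Corollary 1 and Further Examples

In each case we show that $I''<0$ at every critical point in the relevant interval. The maximizer there is then unique and nondegenerate.

**1) BSC.** A size $q>\frac12$ is no better than $1-q$, since $|1-2\nu q|\le1-2\nu(1-q)$. The inequality is strict for $\nu<1$. For $\nu=1$ the two sizes are equivalent by symmetry.

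Put $s=1-2q\in[0,1)$ and $t=1-\nu+\nu s\ge s$. Then $I=h(\frac{1-st}2)-h(\frac{1-t}2)$ and

$$\frac{dI}{ds}=\nu\operatorname{artanh}t-(t+\nu s)\operatorname{artanh}(st).$$

The point $s=0$ is not optimal: the derivative there is positive if $\nu<1$, and $I=0$ there if $\nu=1$.

At a critical point with $s>0$, the bound $\operatorname{artanh}(st)\le s\operatorname{artanh}t$ gives $t+\nu s\ge\nu/s$. Also $t+\nu s\ge s(1+\nu s)$. Hence $(t+\nu s)^2\ge\nu(1+\nu s)$. Using $1-t=\nu(1-s)$ and $1-st=(1-s)(1+\nu s)$, we get

$$(1-s)\frac{d^2I}{ds^2}<\frac\nu{1+t}-\frac{(t+\nu s)^2}{(1+\nu s)(1+st)}\le0.$$

Here $a=2t\operatorname{artanh}(st)>0$. Since $L(1)=-L(0)\ne0$, we have $\kappa=\frac12$.

**2) BEC.** We have $I=(1-\nu q)h(q)$ and $a=(1-\nu q)h'(q)$. At a critical point, $a=\nu h(q)>0$. Thus $I''=-2\nu h'+(1-\nu q)h''<0$. The only ambiguous output has $L=0$, so $\kappa=0$.

**3) Z-channel.** Put $\theta=\nu q$, $u=1-q+q\theta$ and $\ell=\log(u/(q\theta))>0$. Direct calculation gives

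$$a=(1-\theta)\ell+\log\theta,\qquad I'=(1-2\theta)\ell+\log\theta,$$

$$qI''=-2\theta\ell-q(1-2\theta)^2/u-1+4\theta.$$

At a critical point, $(1-2\theta)\ell=-\log\theta>1-\theta$. Hence $\theta<\frac12$ and $\ell>1$. It follows that $qI''<-1+2\theta<0$ and $a=\theta\ell>0$. There is one ambiguous output, so $\lambda=L/a$ shows that $\kappa=0$. This proves Corollary 1. ∎

**4) A channel with $\kappa=\frac14$.** Consider a Z-channel with input $\mathrm{Bern}(q)$ and crossover probability $\theta$. As $\theta$ goes from $0$ to $1$, its mutual information decreases from $h(q)$ to $0$, with derivative $-q\ell<0$. Hence every smooth $f$ on $(0,1)$ with $0<f<h$ equals $I$ for a smooth choice of $\theta(q)\in(0,1)$.

Let $f$ attain its maximum $C<h(\frac14)$ exactly at $q_1=\frac14$ and at some $q_2\in(\frac12,\frac34)$, with $f''<0$ at both points. As $\theta\to0$ we have $V\to0$ and $a\to\log\frac{1-q}q$.

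First take $q_2$ close to $\frac34$, and then take $C$ close to $h(\frac14)$. This makes $a(q_1)>0>a(q_2)$ and $V(q_1)<V(q_2)$. Since $L<0$ at both points, each point is singular but the pair is not. Thus $\kappa=\frac14$ for every $\varepsilon\ne\frac12$.

**5) The examples in Theorem 3.** Let $\nu<1$ and $\alpha=1-\varepsilon$. For the BEC and the Z-channel, $I(p,q)$ is strictly decreasing in $q$, so maximizers have $q=\alpha p$.

For the BSC, every $(p,q)\in\mathcal F$ satisfies $\min\{\nu q,1-\nu q\}\ge\alpha\nu\min\{p,1-p\}$. Equality holds only if $p\le\frac12$ and $q=\alpha p$.

In all three cases, the maximization reduces to the one above with parameter $\alpha\nu$. The maximizer is therefore unique and has $a>0$.

### F. Proof of Theorem 3

Put $\alpha=1-\varepsilon$. Averaging over the seed shows that $\delta^*_{\rm u}\le\delta^*_{\rm r}$. It suffices to prove achievability for $\delta_{\rm r}^*$ and the converse for $\delta_{\rm u}^*$.

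Since $I(p,q)\le h(p)$, the positive superlevel sets of $I$ in $\mathcal F$ are compact subsets of $(0,1)^2$. Fix a maximizer $(p^*,q^*)$, and put $V^*=V(p^*,q^*)>0$ and $b_n=\sqrt{V^*n\log n}$.

**1) Achievability.** Let $\alpha_n=\alpha+K_4/\sqrt n$. Choose $p_n=p^*+O(n^{-1/2})$ such that $np_n$ is an integer and

$$\alpha_np_n+2/n\le q^*\le\alpha_np_n+1-\alpha_n-2/n.$$

Put $\gamma=nI(p_n,q^*)-\sqrt{V(p_n,q^*)\,n\log n}$. Partition the cube into $N=M^d$ subcubes, where $M=\lfloor(e^\gamma/n^2)^{1/d}\rfloor$.

Declare a uniformly random set of $\lceil\alpha_nN\rceil$ subcubes active. Give them independent uniform words of weight $np_n$. By Hoeffding's inequality, with probability at least $1-1/n$ they contribute to every query a volume within $1/n$ of $\alpha_np_n$. In that case, enlarge every query to size exactly $q^*$ by adding parts of the inactive subcubes.

The decoder outputs the center of an active subcube whose word has information density above $\gamma$, computed with $\imath_{p_n,q^*}$. The law of a word is at most $n+1$ times the $\mathrm{Bern}(p_n)$ product law. Each wrong word therefore passes the threshold with probability at most $(n+1)e^{-\gamma}$. By Berry–Esseen, the correct word fails with probability at most $\Phi(-\sqrt{\log n})+K/\sqrt n$.

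Every target thus has error probability at most $1-\alpha_n+K/\sqrt n$, where for large $n$ the constant $K$ does not depend on $K_4$. This is at most $\varepsilon$ for large $K_4$. Hence $-d\log\delta_{\rm r}^*\ge nC_\varepsilon-b_n-O(\sqrt n)$.

**2) First-order converse.** Let $\mathbf S$ be uniform, $X=x(\mathbf S)$ and $\ell=-d\log(2\delta)$. Let $\mathcal E$ be the event of success, so that $\Pr\{\mathcal E\}\ge\alpha$. With $p_i=\Pr\{X_i=1|\mathcal E\}$, we have $(p_i,q_i)\in\mathcal F$.

Let $Q_i=Q_{p_i,q_i}$. If $I(p_i,q_i)<C_\varepsilon/2$, mix it with the uniform distribution as in Appendix C, using weight $e^{-C_\varepsilon/4}$. Put

$$\jmath=\log\frac{W(Y|X)}{\prod_iQ_i(Y_i)},\qquad\Delta(x)=\mathbb E[\jmath\mid X=x],\qquad\Gamma=\sum_i\big(C_\varepsilon-I(p_i,q_i)\big).$$

Given $X$, the summands of $\jmath$ are independent and have bounded third moments. From (13), the variance bound and the definition of $p_i$, respectively,

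$$\mathbb E[e^{\ell-\jmath}\mathbb 1_{\mathcal E}]\le1,\qquad\mathbb E|\jmath-\Delta(X)|\le K\sqrt n,\qquad\mathbb E[\Delta(X)|\mathcal E]\le nC_\varepsilon-\Gamma/2.\tag{18}$$

Jensen's inequality gives

$$\ell\le nC_\varepsilon-\Gamma/2+K\sqrt n,\tag{19}$$

which completes the proof of the first statement.

**3) Second-order converse.** Let the maximizer be unique. Exchanging the roles of $0$ and $1$ if necessary, assume $a^*=a(p^*,q^*)>0$. Then $q^*=\alpha p^*$.

On $\mathcal F$ we have $C_\varepsilon-I(p,q)\ge c(q-\alpha p)$. Near the maximizer this follows by increasing $p$ to $q/\alpha$, and elsewhere it follows from uniqueness. Therefore

$$\mathbb E\Big[\mathbb 1_{\mathcal E^c}\sum_iX_i\Big]\le\sum_i(q_i-\alpha p_i)\le K\Gamma.\tag{20}$$

Suppose that, for some $\eta\in(0,\frac13)$, there are procedures with $\ell\ge nC_\varepsilon-(1-3\eta)b_n$ for infinitely many $n$. By (19), $\Gamma=O(b_n)$ and $\ell=nC_\varepsilon+O(b_n)$. So all but $o(n)$ of the pairs $(p_i,q_i)$ are within $o(1)$ of $(p^*,q^*)$. Uniformly over words $x$ of weight $nw$,

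$$\Delta(x)=n\big[C_\varepsilon+a^*(w-p^*)\big]+o(n),\qquad\operatorname{Var}(\jmath\mid x)=n\big[(1-w)V_0+wV_1\big]+o(n),\tag{21}$$

where $V_0$ and $V_1$ are evaluated at $(p^*,q^*)$.

Let $\Xi(x)=(\Delta(x)-\ell)/b_n$. The first two bounds in (18) give $\mathbb E[\Xi(X)^-|\mathcal E]=o(1)$. The third then gives $\mathbb E[\Xi(X)^+|\mathcal E]\le1-3\eta+o(1)$. By Markov's inequality, the set

$$\mathcal X_0=\{x:-1\le\Xi(x)\le1-2\eta\}$$

has $\Pr\{X\in\mathcal X_0\}\ge\alpha\eta/2$ for large $n$.

By (21), words in $\mathcal X_0$ have $w=p^*+o(1)$ and conditional variance $nV^*(1+o(1))$. For these words, Berry–Esseen gives

$$\Pr\{\jmath\le\ell-\log n\mid x\}\ge\Phi\big(-(1-\eta)\sqrt{\log n}\big)-K/\sqrt n\ge n^{-(1-\eta)/2}.$$

On the other hand, (18) gives $\Pr\{\mathcal E,\ \jmath\le\ell-\log n\}\le1/n$. Hence $\Pr\{X\in\mathcal X_0,\ \mathcal E^c\}\ge c\eta\,n^{-(1-\eta)/2}$.

The left side of (20) is therefore at least $c\eta\,n^{(1+\eta)/2}$. This contradicts $\Gamma=O(b_n)$. Since $\eta$ was arbitrary, the proof is complete. ∎

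## References

[1] A. Rényi, "On a problem of information theory," *MTA Mat. Kut. Int. Közl. B*, vol. 6, 1961.

[2] Y. Kaspi, O. Shayevitz and T. Javidi, "Searching with measurement dependent noise," *IEEE Trans. Inf. Theory*, vol. 64, no. 4, 2018.

[3] L. Zhou and A. O. Hero, "Resolution limits for the noisy non-adaptive 20 questions problem," arXiv:1909.12954. Journal version: *IEEE Trans. Inf. Theory*, 2021, arXiv:2004.07231. We refer to the first version.

[4] L. Zhou and A. O. Hero, "Twenty questions with random error," *Found. Trends Commun. Inf. Theory*, vol. 22, no. 4, 2025.

[5] Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, 2010.

[6] Y. Polyanskiy, *Channel Coding: Non-Asymptotic Fundamental Limits*, Ph.D. dissertation, Princeton University, 2010.

[7] M. Tomamichel and V. Y. F. Tan, "A tight upper bound for the third-order asymptotics for most discrete memoryless channels," arXiv:1212.3689.

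[8] Y. Altuğ and A. B. Wagner, "The third-order term in the normal approximation for singular channels," arXiv:1309.5126.

[9] Z. Baghali Khanian, M. Hayashi, D. Leung, F. Salek and G. Smith, "Joint source–channel coding over classical–quantum channels: Second-order asymptotics and logarithmic terms," arXiv:2612.47863.

[10] M. Hayashi, "Information spectrum approach to second-order coding rate in channel coding," arXiv:0801.2242.

[11] V. Kostina and S. Verdú, "Channels with cost constraints: Strong converse and dispersion," arXiv:1401.5124.

[12] P. Moulin, "The log-volume of optimal constant-composition codes for memoryless channels, within O(1) bits," *Proc. IEEE ISIT*, 2012.

[13] J. Scarlett, A. Martinez and A. Guillén i Fàbregas, "Refinements of the third-order term in the fixed error asymptotics of constant-composition codes," *Proc. IEEE ISIT*, 2015.

[14] J. Scarlett, A. Martinez and A. Guillén i Fàbregas, "Mismatched decoding: Error exponents, second-order rates and saddlepoint approximations," arXiv:1303.6166.

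[15] Y. Polyanskiy, "Saddle point in the minimax converse for channel coding," *IEEE Trans. Inf. Theory*, vol. 59, no. 5, 2013.

[16] W. Yang, G. Caire, G. Durisi and Y. Polyanskiy, "Optimum power control at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 61, no. 9, 2015.

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley, 1971.

[18] T. Tao and V. Vu, *Additive Combinatorics*. Cambridge University Press, 2006.
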